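# Bulk gap stability for weakly interacting fermions from filtered annihilation operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Teufel's theorems on bulk gap stability and spectral flow for weakly interacting fermions, for both stretched-exponential and polynomial decay. Filtering the Majorana generators with the interacting dynamics gives operators that annihilate every vector of low energy. A Dobrushin-type inequality shows that they annihilate only one state. This proves the gap, and a second use of the inequality makes the gap loss linear in the coupling. The spectral flow then follows from first-order perturbation theory. All locality estimates are proved here, and the ground state is shown to be unique.

## 1 Introduction

Let $\Phi_h$ be a free fermion interaction with one-particle gap $g$. Teufel [1] proved, directly in infinite volume, that $\Phi_h+\lambda V$ has a ground state with gap at least $g-C_*|\lambda|\|V\|_*$. He also showed that quasi-local automorphisms carry the free ground state to this state. His proof doubles the system, passes to a product vacuum, derives a normal form along the spectral flow, and closes a bootstrap on the gap with a relative form bound. For polynomial decay it also relies on a propagation theorem from a companion paper.

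We prove the same theorems without any of these steps. The free annihilation operators are the energy-lowering parts of the Majorana generators. We define operators $b_u$ in the same way from the interacting dynamics. They lower the energy by at least $g/2$, so in any ground-state representation they annihilate every vector of energy below $g/2$. They are also close to the free annihilation operators, and we show that they still determine a single state. Hence there is no excitation below $g/2$. The spectral flow plays no part in this argument.

Section 2 fixes the setting and Section 3 states the results. Sections 4–7 give the proof, except for one polynomial locality estimate, which is proved in Section 8. The appendix proves the Lieb–Robinson bound in the form we use.

## 2 Setting

### 2.1 Algebraic and geometric preliminaries

Let $(\Gamma,d)$ be a countable metric space whose balls satisfy $|\mathrm B_R(x)|\le C_\Gamma(1+R)^\nu$. Write $X^{(R)}$ for the closed $R$-neighborhood of $X$. The CAR algebra $\mathcal A$ with $r$ orbitals per site is generated by self-adjoint $\gamma_u$ with $\{\gamma_u,\gamma_v\}=2\delta_{uv}$, where $u\in\mathbb U=\Gamma\times\{1,\dots,2r\}$. We write $x_u$ for the site of $u$, and $u\in X$ for $x_u\in X$. The $\gamma_u$ with $u\in X$ generate $\mathcal A_X$. The parity automorphism is $\Theta$.

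A *family* is a countable collection $\mathbf B=(B_j,X_j)$ with $X_j$ finite and nonempty and $B_j\in\mathcal A_{X_j}$. For a weight $\mathsf w$ on finite sets, put
$$\|\mathbf B\|_{\mathsf w}=\sup_{x\in\Gamma}\sum_{j:\,x\in X_j}\mathsf w(X_j)\|B_j\|.$$
The norms $\|\cdot\|_0$ and $\|\cdot\|_1$ have the weights $1$ and $|X|$. Adding terms with equal support does not increase these norms.

An *interaction* is a family $(\Phi(X),X)$ of even self-adjoint terms. Its derivation is $\delta_\Phi=\sum_X[\Phi(X),\cdot\,]$. A path of interactions $\eta$ generates the cocycle $\beta$ if
$$\partial_t\beta_{s,t}(A)=i\beta_{s,t}(\delta_{\eta_t}A)\quad(A\text{ local}),\qquad\beta_{s,s}=\mathrm{id}.$$
For the interactions below, Lemma A.1 shows that the cocycle exists and is unique. It also shows that a constant $\Phi$ gives a dynamics $\tau_t$ generated by the closure $i\overline\delta_\Phi$.

A state $\omega$ is a *ground state* if $\omega(A^*\delta_\Phi A)\ge0$ for all local $A$. Equivalently, $\tau_t$ is implemented in the GNS representation by $e^{itL}$ with $L\ge0$ and $L\Omega=0$ [17, Proposition 5.3.19]. We suppress representations in the notation.

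For homogeneous $B$, let $[B,A\}$ be $BA-AB$ if $B$ is even and $BA-\Theta(A)B$ if $B$ is odd. Define
$$\partial_uA=\tfrac12[\gamma_u,A\},\qquad\operatorname{osc}(A)=(\|\partial_uA\|)_{u\in\mathbb U}.$$
Then
$$\partial_u(AB)=(\partial_uA)B+\Theta(A)\partial_uB,\qquad\partial_u\Theta=-\Theta\partial_u.\tag{2.1}$$
The automorphism $\alpha_u(A)=\gamma_u\Theta(A)\gamma_u$ changes the sign of $\gamma_u$ only, and $\operatorname{osc}_u(A)=\frac12\|A-\alpha_uA\|$. The tracial conditional expectation $\mathbb E_X$ onto $\mathcal A_X$ is the product of the commuting contractions $(1+\alpha_u)/2$ over $u\notin X$. Telescoping gives
$$\|A-\mathbb E_XA\|\le\sum_{u\notin X}\operatorname{osc}_u(A).\tag{2.2}$$
Here $\mathcal A_\varnothing=\mathbb C$. For homogeneous $B\in\mathcal A_Y$ we have $[B,\mathbb E_{Y^c}A\}=0$, so
$$\|[B,A\}\|\le2\|B\|\sum_{u\in Y}\operatorname{osc}_u(A).\tag{2.3}$$

### 2.2 Free fermion systems

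Let $h=h^*=-\overline h$ be a bounded operator on $\ell^2(\mathbb U)$ with no spectrum in $(-g,g)$. Set $\Phi_h(X)=\frac14\sum_{\{x_u,x_v\}=X}h_{uv}\gamma_u\gamma_v$, so that
$$\delta_{\Phi_h}(\gamma_u)=-\sum_vh_{uv}\gamma_v.$$
The projection $P=\mathbf 1_{(0,\infty)}(h)$ satisfies $P+\overline P=1$. The quasifree state with $\omega_0(\gamma_u\gamma_v)=2P_{uv}$ is a pure ground state of $\Phi_h$ [18].

For an interaction $V$, let $\Phi_\lambda=\Phi_h+\lambda V$, with dynamics $\tau^\lambda_t$. We consider the two regimes of [1]. In each, $C_h$ and $\|V\|_*$ are assumed finite. Here $h_{xy}$ denotes the blocks of $h$.

**(S)** Fix $0<\theta_{\rm in}\le1$ and $\mu_h,\mu_V>0$. Let $C_h=\sup_x\sum_ye^{\mu_hd(x,y)^{\theta_{\rm in}}}\|h_{xy}\|$. The norm $\|\cdot\|_*$ has weight $|X|^2e^{\mu_V(\operatorname{diam}X)^{\theta_{\rm in}}}$.

**(P)** Fix $p>\nu>0$ and $\kappa>0$. Let $C_h=\sup_x\sum_y(1+d(x,y))^p\|h_{xy}\|$. The norm $\|\cdot\|_*$ has weight $e^{\kappa|X|}(1+\operatorname{diam}X)^p$.

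## 3 Main results

### 3.1 Gap stability and spectral flow

**Theorem 3.1.** *Assume* (S) *and $V\ne0$. There is $C_*\ge1$, depending only on $C_\Gamma,\nu,r,C_h/g,\mu_h,\mu_V,\theta_{\rm in}$, such that the following holds on*
$$I_*=[-\lambda_*,\lambda_*],\qquad\lambda_*=\frac g{4C_*\|V\|_*}.$$

*(i) For $\lambda\in I_*$, the interaction $\Phi_\lambda$ has exactly one ground state $\omega_\lambda$. It is pure, and for all $A\in\operatorname{Dom}(\overline\delta_{\Phi_\lambda})$,*
$$\omega_\lambda(A^*\overline\delta_{\Phi_\lambda}A)\ge\big(g-C_*|\lambda|\|V\|_*\big)\big(\omega_\lambda(A^*A)-|\omega_\lambda(A)|^2\big).\tag{3.1}$$

*(ii) For each $0<\theta<\theta_{\rm in}$ there is a componentwise norm-continuous path of interactions $(\eta_\lambda)_{\lambda\in I_*}$ whose unique strongly continuous, parity-preserving cocycle satisfies $\omega_\lambda=\omega_0\circ\beta_{0,\lambda}$. With $F(s)=e^{\mu s^\theta}$,*
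$$\sup_x\sum_{Y\ni x}|Y|^kF(\operatorname{diam}Y)\|\eta_\lambda(Y)\|\le C_k\|V\|_*\qquad(k\ge0),\tag{3.2}$$
$$\inf_{B\in\mathcal A_{X^{(R)}}}\|\beta_{\lambda,\lambda'}(A)-B\|\le C_\beta|X|\|A\|/F(R)\qquad(A\in\mathcal A_X,\ R\ge0).\tag{3.3}$$
*The constants $\mu,C_\beta,C_k>0$ depend only on the data above and on $g$ and $\theta$, and $C_k$ also on $k$.*

The polynomial theorem uses the geometric hypothesis of [1].

**Hypothesis 3.2.** For each $\ell\ge1$, the set $\Gamma$ has a partition into cells of diameter at most $C_{\rm cell}\ell$, such that each cell is within distance $\ell$ of at most $D$ other cells.

**Theorem 3.3.** *Assume* (P)*, Hypothesis 3.2, and $V\ne0$. Then (i) and (ii) hold with $F(s)=(1+s)^p$ and with $C_*$ depending only on $C_\Gamma,\nu,r,C_h/g,p,\kappa,C_{\rm cell},D$. Moreover,*
$$\sup_x\sum_{Y\ni x}e^{c_\#|Y|^{\theta_\#}}(1+\operatorname{diam}Y)^p\|\eta_\lambda(Y)\|\le C_\#\|V\|_*,\qquad\theta_\#=\frac{p-\nu}{p-\nu+2\nu(p+1)}.\tag{3.4}$$
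*The path $\eta$ is $C^\infty$ in each norm in (3.2). For local $A$, the maps $\lambda\mapsto\beta_{\lambda_0,\lambda}(A)$ and $\lambda\mapsto\omega_\lambda(A)$ are $C^\infty$, the first in norm. The constants $c_\#,C_\#,C_\beta,C_k>0$ depend only on the listed data and $g$, and $C_k$ also on $k$.*

These statements contain Theorems 3.1 and 3.3 of [1]. They add uniqueness of the ground state, and they allow every $\kappa>0$. The separate theorem of [1] on interacting product ground states is not considered here.

### 3.2 Proof strategy

**1. Filter the generators.** This gives quasi-local operators $b_u$ that lower the energy by $g/2$ and are close to the free annihilation operators.

**2. Prove a comparison inequality.** The Lindblad semigroup with jump operators $b_u$ damps oscillations exponentially. It follows that if all $b_u$ annihilate $\Omega$ and $\psi\perp\Omega$, then the numbers $\|b_u\psi\|$ control every matrix element $\langle\Omega,A\psi\rangle$.

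**3. Deduce the gap.** Below energy $g/2$, all $b_u\psi$ vanish. Below energy $g$, they are multiples of $\Omega$, and the equation of motion of $\gamma_u$ forces them to vanish up to energy $g-C_*|\lambda|\|V\|_*$.

**4. Differentiate the ground state.** With the gap known, first-order perturbation theory gives the transport equation.

### 3.3 Discussion of related literature

**Gap stability.** Finite-volume results are due to Hastings [2], De Roeck and Salmhofer [3], and Koma [4]. Two companion papers announced in [1] prove uniqueness of the ground state, one by a detectability criterion and one by a comparison theorem of Dobrushin type. According to [1], they build on its gap and transport theorems. We reverse this order. We know the companion papers only through their description in [1].

**Dissipative dynamics.** Energy-lowering jump operators were used for ground-state preparation by Ding, Chen and Lin [5]. The closest work to Section 5 is that of Zhan et al. [6], who prove rapid mixing of such dynamics for certain weakly interacting spin and fermion systems. The oscillation method goes back to Dobrushin and, for quantum semigroups, to Majewski and Zegarliński [7]. For fermionic derivatives and Gibbs samplers, see [8–10]. What we add is the use of this method to prove the gap of the Hamiltonian, with linear loss, for an arbitrary gapped $h$ in the two regimes.

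**Spectral flow and locality.** The flow is that of [11, 12], and cutting off only the perturbation follows [1, 13]. Section 8 proves the case we need of the propagation theorem quoted in [1], from which we take the cell hypothesis and the exponent $\theta_\#$. Our argument combines block circuits in the spirit of [14], the interaction picture of [15], and a commutator estimate as in [16].

## 4 Filtered families

Replace $h$, $V$, $\lambda$ by $h/g$, $V/\|V\|_*$, $\lambda\|V\|_*/g$. We may then assume
$$g=1,\qquad\|V\|_*\le1,\qquad|\lambda|\le1.$$
Undoing this multiplies the generator $\eta$ by $\|V\|_*/g$. All constants below are uniform in such $V$ and $\lambda$.

Write $\hat\chi(\xi)=\int e^{it\xi}\chi(t)\,dt$. For $0<\alpha<1$, call $\chi$ a *filter of order $\alpha$* if $|\chi(t)|\le C_\chi e^{-c_\chi|t|^\alpha}$. Given a compact interval inside an open interval, there is such a filter with $0\le\hat\chi\le1$, with $\hat\chi=1$ on the first interval and support in the second. These are the Gevrey cutoffs [19, Chapter 1].

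In regime (S), put $\theta=\alpha\theta_{\rm in}$ and
$$\mathsf w_{\rm out}(Y)=e^{2c(\operatorname{diam}Y)^\theta},\qquad F(s)=e^{cs^\theta}.$$
In regime (P), take $\alpha=1/2$ and
$$\mathsf w_{\rm out}(Y)=e^{c|Y|^{\theta_\#}}(1+\operatorname{diam}Y)^p,\qquad F(s)=(1+s)^p.$$
Since $|Y|\le C_\Gamma(1+\operatorname{diam}Y)^\nu$, in both regimes
$$|Y|^kF(\operatorname{diam}Y)\le C_k\mathsf w_{\rm out}(Y).\tag{4.1}$$

**Proposition 4.1.** *Let $\chi$ be a filter of order $\alpha$. There are $c,C>0$ such that every family $\mathbf B$ with $\|\mathbf B\|_*<\infty$ has decompositions*
$$\int\chi(t)\tau_t^\lambda(B_j)\,dt=\sum_{Y\supseteq X_j}B_j^\lambda(Y),\qquad B_j^\lambda(Y)\in\mathcal A_Y,$$
*with $\|(B_j^\lambda(Y),Y)_{j,Y}\|_{\rm out}\le C\|\mathbf B\|_*$. The terms are continuous in $\lambda$. In regime* (P)*, the family is $C^\infty$ in $\lambda$ with respect to $\|\cdot\|_{\rm out}$.*

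If the left side is even, odd or self-adjoint, we give the terms the same property by taking their corresponding parts.

*Proof in regime* (S). Let $\tilde B_j$ be the integral, and let $\mu_0=\min\{\mu_h,\mu_V\}$. By Lemma A.1(a),
$$\|(1-\mathbb E_{X_j^{(n)}})\tilde B_j\|\le C|X_j|\|B_j\|\int|\chi(t)|\min\{1,e^{C|t|-\mu_0n^{\theta_{\rm in}}}\}\,dt\le C|X_j|\|B_j\|e^{-c_1n^\theta}.$$
For the last step, split the integral at $C|t|=\mu_0n^{\theta_{\rm in}}/2$.

Decompose $\tilde B_j$ into the shells $\mathbb E_{X_j}\tilde B_j$ and $(\mathbb E_{X_j^{(n)}}-\mathbb E_{X_j^{(n-1)}})\tilde B_j$, $n\ge1$. They obey the same bound. We have $\operatorname{diam}X^{(n)}\le\operatorname{diam}X+2n$, and $y\in X^{(n)}$ forces $X$ to meet $\mathrm B_n(y)$. With $c=c_1/5$, the norm of the family of shells is therefore at most
$$C\sum_{n\ge0}(1+n)^\nu e^{-cn^\theta}\ \sup_x\sum_{j:\,x\in X_j}|X_j|e^{2c(\operatorname{diam}X_j)^\theta}\|B_j\|\le C\|\mathbf B\|_*.$$
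Continuity follows from Lemma A.1(b) and dominated convergence. ∎

The proof in regime (P) is in Section 8.

## 5 The comparison inequality

### 5.1 Filtered annihilation operators

Fix a filter $f$ of order $1/2$ with $0\le\hat f\le1$, with $\hat f=1$ on $[-C_h,-1]$, and with $\operatorname{supp}\hat f\subset(-C_h-1,-\frac12)$. Define
$$b_u=\int f(t)\tau_t^\lambda(\gamma_u)\,dt.$$
Write $b_u^0$ for this operator at $\lambda=0$. Since $\|h\|\le C_h$, we have $\hat f(-h)=P$, and so
$$b_u^0=\sum_wP_{uw}\gamma_w.$$

Proposition 4.1 decomposes $b_u$ and $b_u^0$ into odd terms $b_u(Y)$ and $b_u^0(Y)$ with $x_u\in Y$. Let $M$ bound the $\|\cdot\|_1$-norms of both families. Since $|P_{uw}|=\operatorname{osc}_w(b_u^0)$, the row and column sums of $(|P_{uw}|)$ are at most $2rM$.

**Lemma 5.1.** *The differences $q_u=b_u-b_u^0$ decompose into odd terms $q_u(Y)\in\mathcal A_Y$, $x_u\in Y$, with $\|\mathbf q\|_1\le\varepsilon(\lambda)$. Here $\varepsilon(\lambda)\to0$ as $\lambda\to0$, uniformly in $V$.*

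*Proof.* By Lemma A.1(b),
$$\sup_u\|q_u\|\le\varepsilon_0(\lambda):=\int|f(t)|\min\{2,C|\lambda|e^{C|t|}\}\,dt,$$
which tends to zero. Write
$$q_u=\mathbb E_{\mathrm B_R(x_u)}q_u+\sum_Y(1-\mathbb E_{\mathrm B_R(x_u)})\big(b_u(Y)-b_u^0(Y)\big).$$
The term indexed by $Y$ lies in $\mathcal A_Y$, and it vanishes if $\operatorname{diam}Y\le R$. Hence $\|\mathbf q\|_1\le C(1+R)^{2\nu}\varepsilon_0(\lambda)+C/F(R)$. Let $R$ grow slowly as $\lambda\to0$. ∎

### 5.2 Decay of oscillations

Choose $0<\lambda_1\le1$ such that $64rM\varepsilon(\lambda)\le1$ for $|\lambda|\le\lambda_1$.

**Proposition 5.2.** *For $|\lambda|\le\lambda_1$ there is a matrix $G$ with nonnegative entries, and with row and column sums at most $C$, that has the following property. In any representation of $\mathcal A$, suppose that $b_u\varphi=0$ for all $u$ and that $\psi\perp\varphi$. If $\operatorname{osc}(A)\in\ell^1$, then*
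$$|\langle\varphi,A\psi\rangle|\le\|\varphi\|\sum_{u,w}\|b_u\psi\|\,G_{uw}\operatorname{osc}_w(A).\tag{5.1}$$

*Proof.* **The semigroup.** For odd $b$, put
$$\mathcal L_b(A)=b^*\Theta(A)b-\tfrac12(b^*bA+Ab^*b)=\tfrac12\big([b^*,\Theta A\}\,b-b^*[b,A\}\big).\tag{5.2}$$
For finite $U\subset\mathbb U$, let $\mathcal L_U=\sum_{u\in U}\mathcal L_{b_u}$ and $A_t=e^{t\mathcal L_U}A$. The map $A\mapsto b^*\Theta(A)b$ is completely positive and $\mathcal L_U(1)=0$. By the Lie product formula, $e^{t\mathcal L_U}$ is unital and completely positive for $t\ge0$, hence a contraction.

**Commuting $\partial_v$ with the generator.** The rules (2.1) give
$$\partial_v\mathcal L_b(A)=\mathcal L_b(\partial_vA)+\mathcal R_v(b,b),$$
where
$$2\mathcal R_v(b,b')=-\partial_v(b^*)\,[b',A\}-[b^*,A\}\,\partial_vb'+[\partial_v(b^*),\Theta A]\,b'+b^*[\partial_vb',A].$$
For $b=b'=b_u^0$, the derivative $\partial_vb_u^0=P_{uv}$ is a scalar, so
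$$\mathcal R_v(b_u^0,b_u^0)=-\sum_w\big(\overline{P_{uv}}P_{uw}+P_{uv}\overline{P_{uw}}\big)\partial_wA.$$
The sum over all $u$ equals $-\partial_vA$, because $P^*P=P$ and $P+\overline P=1$. The terms with $u\notin U$ contribute at most $(K^U\operatorname{osc}A)_v$ in norm, where
$$K^U_{vw}=2\sum_{u\notin U}|P_{uv}||P_{uw}|.$$

For odd $b\in\mathcal A_Y$ and $b'\in\mathcal A_{Y'}$, the remainder $\mathcal R_v(b,b')$ vanishes unless $v\in Y\cup Y'$. By (2.3),
$$\|\mathcal R_v(b,b')\|\le4\|b\|\|b'\|\sum_{w\in Y\cup Y'}\operatorname{osc}_w(A).$$
Now $\mathcal R_v(b_u,b_u)-\mathcal R_v(b_u^0,b_u^0)=\mathcal R_v(q_u,b_u)+\mathcal R_v(b_u^0,q_u)$. The norms of these differences therefore sum to at most $(K\operatorname{osc}A)_v$, where
$$K_{vw}=4\sum_u\ \sum_{Y,Y':\,v,w\in Y\cup Y'}\|q_u(Y)\|\big(\|b_u(Y')\|+\|b_u^0(Y')\|\big).$$
The matrix $K$ is symmetric. Both $Y$ and $Y'$ contain $x_u$, so $Y\cup Y'$ carries at most $2r|Y||Y'|$ labels. Treating $v\in Y$ and $v\in Y'$ separately gives
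$$\sum_wK_{vw}\le32rM\varepsilon(\lambda)\le\tfrac12.$$

**Decay.** We have shown that $\frac d{dt}\partial_vA_t=(\mathcal L_U-1)\partial_vA_t$ up to an error of norm at most $((K+K^U)\operatorname{osc}A_t)_v$. Duhamel's formula and contractivity give, entrywise,
$$\operatorname{osc}(A_t)\le e^{-t}\operatorname{osc}(A)+\int_0^te^{-(t-s)}(K+K^U)\operatorname{osc}(A_s)\,ds.$$
All entries of $\operatorname{osc}(A_s)$ are at most $\|A\|$, so we may iterate:
$$\operatorname{osc}(A_t)\le e^{t(K+K^U-1)}\operatorname{osc}(A).\tag{5.3}$$
As $U\nearrow\mathbb U$, the right side decreases to $e^{t(K-1)}\operatorname{osc}(A)$. The convergence holds in $\ell^1$ by dominated convergence.

**Comparison.** Put $N_{uw}=\sum_{Y\ni w}\|b_u(Y)\|$. Its row and column sums are at most $2rM$. Since $b_u\varphi=0$, the last term of (5.2) drops out, and (2.3) gives
$$|\langle\varphi,\mathcal L_{b_u}(B)\psi\rangle|\le\|\varphi\|\,\|b_u\psi\|\,(N\operatorname{osc}B)_u.$$
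Since $\psi\perp\varphi$, (2.2) with $X=\varnothing$ gives $|\langle\varphi,B\psi\rangle|\le\|\varphi\|\|\psi\|\|\operatorname{osc}B\|_{\ell^1}$. Apply these bounds to
$$A=A_t-\int_0^t\mathcal L_U(A_s)\,ds.$$
Insert (5.3), let $U\nearrow\mathbb U$, and then let $t\to\infty$. As $\|e^{t(K-1)}\|_{\ell^1\to\ell^1}\le e^{-t/2}$, we obtain (5.1) with $G=N(1-K)^{-1}$. ∎

## 6 Uniqueness and the gap

Let $|\lambda|\le\lambda_1$. Ground states exist, since any weak* limit point of finite-volume ground states is one. Fix a ground state $\omega$, with GNS vector $\Omega$ and Hamiltonian $L\ge0$. Let $\mathcal H_E$ be the spectral subspace of $L$ for $(-\infty,E]$. Then
$$b_u\mathcal H_E\subseteq\mathcal H_{E-1/2}.\tag{6.1}$$
Indeed, let $\psi\in\mathcal H_E$, and let $\varphi$ have spectral support in $[E',\infty)$ with $E'>E-\frac12$. The function $t\mapsto\langle\varphi,e^{itL}\gamma_ue^{-itL}\psi\rangle$ contains only frequencies $\xi\ge E'-E$, where $\hat f$ vanishes. In particular, $b_u\Omega=0$.

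**Uniqueness.** Let $\omega'$ be another ground state, with GNS vector $\Omega'$. In the direct sum of the two representations, take $\varphi=\Omega\oplus\Omega'$ and $\psi=\Omega\oplus(-\Omega')$. They are orthogonal, and all $b_u$ annihilate both. So (5.1) gives $\omega(A)-\omega'(A)=0$ for local $A$. We denote the unique ground state by $\omega_\lambda$.

**A gap of $1/2$.** By (5.1) and cyclicity of $\Omega$,
$$\psi\perp\Omega\ \text{ and }\ b_u\psi=0\text{ for all }u\quad\Longrightarrow\quad\psi=0.\tag{6.2}$$
Together with (6.1), this gives $\mathcal H_E=\mathbb C\Omega$ for $0\le E<\frac12$.

**The linear bound.** Let $0\le E<1$ and $\mathcal K=\mathcal H_E\ominus\mathbb C\Omega$. Define
$$S:\mathcal K\to\ell^2(\mathbb U),\qquad(S\psi)_u=\langle\Omega,\gamma_u\psi\rangle.$$
The CAR give $\|\sum_uc_u\gamma_u\|\le\sqrt2\|c\|_{\ell^2}$, so $S$ is bounded. For $\psi\in\mathcal K$, (6.1) and the gap of $1/2$ show that $b_u\psi\in\mathbb C\Omega$. Hence
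$$\|b_u\psi\|=|\langle\Omega,b_u\psi\rangle|=|(S\hat f(-L)\psi)_u|,\qquad\sum_u\|b_u\psi\|^2\le\|S\|^2\|\psi\|^2.\tag{6.3}$$

Take the matrix element of the equation of motion $[L,\gamma_v]=-\sum_wh_{vw}\gamma_w+\lambda\delta_V(\gamma_v)$ between $\Omega$ and $\psi$. This gives
$$(hS\psi-SL\psi)_v=\lambda\langle\Omega,\delta_V(\gamma_v)\psi\rangle.\tag{6.4}$$
We have $\operatorname{osc}_w(\delta_V\gamma_v)\le2\sum_{X\ni v,w}\|V(X)\|$, and this symmetric matrix has row sums at most $4r\|V\|_1\le C$. By (5.1), the Schur test and (6.3), the right side of (6.4) has $\ell^2$-norm at most $C_1|\lambda|\|S\|\|\psi\|$. Since $|h|\ge1$ and $0\le L\le E$ on $\mathcal K$,
$$\|S\|\le\|hS\|\le(E+C_1|\lambda|)\|S\|.$$
If $E<1-C_1|\lambda|$, then $S=0$, and (6.3) and (6.2) give $\mathcal K=\{0\}$. Thus
$$L\ge(1-C_1|\lambda|)\big(1-|\Omega\rangle\langle\Omega|\big).$$

For $A\in\operatorname{Dom}(\overline\delta_{\Phi_\lambda})$ we have $LA\Omega=\overline\delta_{\Phi_\lambda}(A)\Omega$. So (3.1) holds with
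$$C_*=\max\{1,\ C_1,\ 1/(4\lambda_1)\}.$$
On $I_*=\{|\lambda|\le1/(4C_*)\}$ the gap is at least $3/4$.

## 7 The spectral flow

Take $\alpha=\theta/\theta_{\rm in}$ in regime (S) and $\alpha=1/2$ in regime (P). Let $\chi_0$ be a real even filter of order $\alpha$ with $\hat\chi_0(0)=1$ and $\operatorname{supp}\hat\chi_0\subset(-\frac12,\frac12)$. Then
$$W(t)=-\operatorname{sgn}(t)\int_{|t|}^\infty\chi_0(s)\,ds$$
is a real filter of order $\alpha$. It satisfies $\hat W(0)=0$ and $\hat W(\xi)=-i/\xi$ for $|\xi|\ge\frac12$. Put $\mathcal I_\lambda(B)=\int W(t)\tau_t^\lambda(B)\,dt$.

Apply Proposition 4.1 to the family $V$ and the filter $W$. Adding terms with equal support gives an interaction $\eta_\lambda$ with $\|\eta_\lambda\|_{\rm out}\le C$ and
$$\delta_{\eta_\lambda}(A)=\sum_X[\mathcal I_\lambda(V(X)),A]\qquad(A\text{ local}).$$
This proves (3.4) and, by (4.1), also (3.2). The proposition gives the stated continuity and smoothness of $\eta$. Lemma A.1 gives the cocycle $\beta$ and the bound (3.3).

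**Bounded perturbations.** Let $V_\Lambda$ consist of the terms of $V$ inside a finite set $\Lambda$, and let $\mathsf V$ be their sum. Section 6 applies to $V_\Lambda$. Denote the corresponding objects by $\omega_\lambda^\Lambda$ and $\mathcal I_\lambda^\Lambda$.

Work in the GNS representation of $\omega_\lambda^\Lambda$. For $\lambda'\in I_*$ near $\lambda$, the operator $L+(\lambda'-\lambda)\mathsf V$ has a simple lowest eigenvalue. Its normalized eigenvector can be chosen differentiable in $\lambda'$, with derivative
$$-L^{-1}(1-|\Omega\rangle\langle\Omega|)\mathsf V\Omega$$
at $\lambda'=\lambda$ [20, Chapter VII]. This eigenvector defines a ground state of $\Phi_h+\lambda'V_\Lambda$, which equals $\omega_{\lambda'}^\Lambda$ by uniqueness. Because of the gap, the derivative equals $-i\hat W(L)\mathsf V\Omega=-i\mathcal I_\lambda^\Lambda(\mathsf V)\Omega$. Hence
$$\frac d{d\lambda}\omega_\lambda^\Lambda(A)=i\sum_{X\subseteq\Lambda}\omega_\lambda^\Lambda\big([\mathcal I_\lambda^\Lambda(V(X)),A]\big).\tag{7.1}$$

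**Removing the cutoff.** Let $A\in\mathcal A_Z$ be local, and let $\Lambda\nearrow\Gamma$. Every weak* limit point of $\omega_\lambda^\Lambda$ is a ground state of $\Phi_\lambda$, so $\omega_\lambda^\Lambda\to\omega_\lambda$. By Lemma A.1(c), $\mathcal I_\lambda^\Lambda(V(X))\to\mathcal I_\lambda(V(X))$ in norm for each $X$.

If $X\not\subseteq Z^{(R)}$, then every $Y\supseteq X$ that meets $Z$ has diameter greater than $R$. By Proposition 4.1, these $X$ contribute at most $C|Z|\|A\|/F(R)$ to (7.1), uniformly in $\Lambda$ and $\lambda$. Only finitely many $X$ remain. We may therefore integrate (7.1) and pass to the limit:
$$\omega_\lambda(A)=\omega_0(A)+i\int_0^\lambda\omega_s(\delta_{\eta_s}A)\,ds.$$
Lemma A.1(b), with $\rho_s=\omega_s$ and $\Xi'=\Xi=\eta$, now gives $\omega_\lambda=\omega_0\circ\beta_{0,\lambda}$. In particular, $\omega_\lambda$ is pure. This completes the proof of Theorem 3.1.

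**Smoothness in regime (P).** Consider sums $B_\lambda=\sum_YB_\lambda(Y)$, with $B_\lambda(Y)\in\mathcal A_Y$, that are $C^\infty$ in every norm $\sum_Y|Y|^k\|B(Y)\|$. Expand $\delta_{\eta_\lambda}B_\lambda$ into commutators of terms with intersecting supports. Its $k$-th norm is at most twice the norm (3.2) of $\eta_\lambda$ times the $(k+1)$-st norm of $B_\lambda$. So it is again such a sum. Since
$$\partial_\lambda\,\beta_{\lambda_0,\lambda}(B_\lambda)=\beta_{\lambda_0,\lambda}\big(\partial_\lambda B_\lambda+i\delta_{\eta_\lambda}B_\lambda\big),$$
induction shows that $\beta_{\lambda_0,\lambda}(A)$, and hence $\omega_\lambda(A)$, is $C^\infty$ for local $A$. For Theorem 3.3 it remains to prove Proposition 4.1 in regime (P).

## 8 Polynomial locality

We approximate the short-range dynamics by a circuit of bounded depth and expand everything else in a Dyson series. For an integer $T\ge1$ and a constant $a\ge4$, set
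$$R=(aT)^{(\nu+1)/(p-\nu)},\qquad\ell=aTR,\qquad\text{so that}\quad T\ell^\nu R^{-p}=1/a.\tag{8.1}$$
Constants do not depend on $T$, nor on $a$ until $a$ is fixed.

Use the cells $Q$ of Hypothesis 3.2 at scale $\ell$. They satisfy $|Q|\le C\ell^\nu$. Call two cells adjacent if they are within distance $\ell$, and color the cells with $m=D+1$ colors so that adjacent cells differ. Let $n(Y)$ be the number of cells meeting $Y$. Let $Y^{[k]}$ be the union of all cells at most $k$ steps from one of these. Then
$$n(Y^{[k]})\le m^kn(Y),\qquad\operatorname{diam}Y^{[k]}\le\operatorname{diam}Y+C_k\ell.$$

Fix $\lambda'\in[-2,2]$. Split $\Phi_{\lambda'}=\Phi^<+\Phi^>$, where $\Phi^<$ contains the terms of diameter at most $R$. Note that $\|\Phi_{\lambda'}\|_*\le C$.

### 8.1 The circuit

**Lemma 8.1.** *For large $a$ and $|t|\le T$, there are automorphisms $\rho_t$ with $\rho_0=\mathrm{id}$, and even self-adjoint $E_Q(t)\in\mathcal A_{Q^{[4m]}}$ continuous in $t$, such that*
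$$\rho_t^{\pm1}(\mathcal A_Y)\subseteq\mathcal A_{Y^{[2m]}},\qquad\partial_t\rho_t=i\rho_t\circ\delta_{\Phi^<-E(t)},\qquad\|E_Q(t)\|\le R^{-p}.$$

*Proof.* Assign each term of $\Phi^<$ to a cell that it meets. Let $H_Q\in\mathcal A_{Q^{(R)}}$ be the sum of the terms assigned to $Q$, so $\|H_Q\|\le C\ell^\nu$. The sets $N_Q=Q^{(\ell/2)}\subseteq Q^{[1]}$ are disjoint for cells of one color.

Start with $\rho_t^0=\mathrm{id}$. For $Q$ of color $j$, define
$$G_Q(t)=\mathbb E_{N_Q}\rho_t^{j-1}(H_Q),\qquad E_Q(t)=H_Q-(\rho_t^{j-1})^{-1}(G_Q(t)).$$
Let $\sigma_t^j$ be the evolution from time $0$ generated by these $G_Q(t)$. It is a product of conjugations on the disjoint sets $N_Q$, so it and its inverse map $\mathcal A_Y$ into $\mathcal A_{Y^{[2]}}$. Put $\rho_t^j=\sigma_t^j\circ\rho_t^{j-1}$. By the product rule, $\rho^j$ is generated by the terms $H_Q-E_Q(t)$ of colors at most $j$. Thus $\rho=\rho^m$ has the first two properties, and $E_Q$ has the stated support.

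Let $\epsilon_j$ be the supremum of $\|E_Q(t)\|$ over $|t|\le T$ and colors at most $j$, with $\epsilon_0=0$. Let $\tilde\tau$ be the dynamics of the terms of $\Phi^<$ assigned to colors less than $j$. Lemma A.1 applies to $\tilde\tau$ with the weight $e^{s/R}$ and a bound independent of $R$. For $Q$ of color $j$, its parts (a) and (b) give
$$\|(1-\mathbb E_{N_Q})\tilde\tau_t(H_Q)\|\le C\ell^{2\nu}e^{CT}e^{-\ell/(4R)},\qquad\|\rho_t^{j-1}(H_Q)-\tilde\tau_t(H_Q)\|\le C\ell^{2\nu}e^{CT}\epsilon_{j-1}.$$
Since $\|E_Q(t)\|=\|(1-\mathbb E_{N_Q})\rho_t^{j-1}(H_Q)\|$, we get $\epsilon_j\le C\ell^{2\nu}e^{CT}(e^{-aT/4}+\epsilon_{j-1})$. Therefore
$$\epsilon_m\le(C\ell^{2\nu}e^{CT})^me^{-aT/4}.$$
As $\ell$ and $R$ are fixed powers of $aT$, this is at most $R^{-p}$ for all $T\ge1$ once $a$ is large. ∎

### 8.2 The Dyson series

*Proof of Proposition 4.1 in regime* (P). For families supported on unions of cells, let $\|\cdot\|_{[s]}$ be the norm with weight $e^{sn(Y)}(1+\operatorname{diam}Y/\ell)^p$. Put $\sigma=\kappa m^{-2m}$.

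Give $\rho_t(B_j)$ the support $X_j^{[2m]}$. This set contains a cell $Q$ only if $X_j$ meets $Q^{[2m]}$, which has at most $C\ell^\nu$ sites. So
$$\|\rho_t\mathbf B\|_{[\sigma]}\le C\ell^\nu\sup_x\sum_{j:\,x\in X_j}e^{\kappa n(X_j)}(1+\operatorname{diam}X_j/\ell)^p\|B_j\|\le C\ell^\nu\|\mathbf B\|_*.\tag{8.2}$$

By Lemma 8.1, $\zeta_t=\tau_t^\lambda\circ\rho_t^{-1}$ satisfies $\partial_t\zeta_t=i\zeta_t\circ\delta_{\Xi(t)}$ on local observables, where
$$\Xi(t)=\rho_t\big(\Phi^>+E(t)+(\lambda-\lambda')V\big).$$
For $s>R$ we have $1+s/\ell\le2(1+s)/R$. So if $|\lambda-\lambda'|\le2R^{-p}$, the supremum in (8.2) is at most $CR^{-p}$ for each of the three parts of $\Xi$. By (8.1), $T\|\Xi(t)\|_{[\sigma]}\le C/a$. Fix $a$ so large that Lemma 8.1 holds and
$$T\|\Xi(t)\|_{[\sigma]}\le\sigma/(8e).\tag{8.3}$$

For a family $\Psi$, let $[\Xi,\Psi]$ be the family of commutators of terms with intersecting supports, each placed on the union of the two supports. The weights are submultiplicative on such unions. A given site lies in one of the two supports, say $Y$, and summing over the other costs a factor $n(Y)$. Since $ne^{-\epsilon n}\le1/(e\epsilon)$,
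$$\|[\Xi,\Psi]\|_{[s-\epsilon]}\le\frac2\epsilon\|\Xi\|_{[\sigma]}\|\Psi\|_{[s]}\qquad(0<\epsilon<s\le\sigma).\tag{8.4}$$

Iterating the equation for $\zeta_t$ gives
$$\tau_t^\lambda(B_j)=\sum_{n\ge0}i^n\int_0^tds_n\cdots\int_0^{s_2}ds_1\,[\Xi(s_1),[\dots,[\Xi(s_n),\rho_t(B_j)]\dots]].$$
To justify this, apply (8.4) $n$ times with $\epsilon=\sigma/(2n)$. By (8.3), the family of $n$-th order terms has $\|\cdot\|_{[\sigma/2]}$-norm at most
$$\frac{(4n/\sigma)^n}{n!}\Big(\frac\sigma{8e}\Big)^n\|\rho_t\mathbf B\|_{[\sigma]}\le2^{-n}\|\rho_t\mathbf B\|_{[\sigma]}.$$
Since $\zeta_s$ is isometric, the remainder after $n$ iterations obeys the same bound in operator norm.

Collecting terms with equal $j$ and equal support, we obtain $\tau_t^\lambda(B_j)=\sum_{Y\supseteq X_j}B^\lambda_{j,t}(Y)$. This family has $\|\cdot\|_{[\sigma/2]}$-norm at most $C\ell^\nu\|\mathbf B\|_*$.

**Dependence on $\lambda$.** The series converges, with the same bound, for complex $\lambda$ with $|\lambda-\lambda'|\le2R^{-p}$. It is therefore holomorphic inside this disc. Choose $\phi\in C_c^\infty((-1,1))$ whose integer translates sum to one. Combine the decompositions for $\lambda'\in R^{-p}\mathbb Z\cap[-2,2]$ with the weights $\phi(R^p(\lambda-\lambda'))$. By Cauchy's estimates, the resulting decomposition $\mathbf B_t^\lambda$ satisfies
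$$\|\partial_\lambda^k\mathbf B_t^\lambda\|_{[\sigma/2]}\le C_kR^{pk}\ell^\nu\|\mathbf B\|_*\qquad(|\lambda|\le1,\ |t|\le T).$$

**Integration in time.** Put $z=\nu(p+1)/(p-\nu)$. Then $|Y|\le CT^zn(Y)$ and $\theta_\#=1/(1+2z)$. Distinguishing whether or not $|Y|\le T^{z+1/2}$ gives
$$|Y|^{\theta_\#}\le T^{1/2}+|Y|T^{-z}\le T^{1/2}+Cn(Y).$$
For small $c>0$, it follows that
$$\|\partial_\lambda^k\mathbf B_t^\lambda\|_{\rm out}\le C_kR^{pk}\ell^{\nu+p}e^{cT^{1/2}}\|\mathbf B\|_*.$$
For each $t\ne0$ use $T=\lceil|t|\rceil$, and set $B_j^\lambda(Y)=\int\chi(t)B_{j,t}^\lambda(Y)\,dt$. Since $R$ and $\ell$ grow polynomially in $T$, these bounds are integrable against $|\chi|$ for every $k$ if $c<c_\chi$. This proves Proposition 4.1, and with it Theorem 3.3. ∎

## Appendix A. The Lieb–Robinson bound

The following is a form of the Lieb–Robinson bound [21], stated for oscillations.

**Lemma A.1.** *Let $F$ be nondecreasing and unbounded, with $F(0)=1$ and $F(s+s')\le F(s)F(s')$. Let $\Xi_s$ be a componentwise norm-continuous path of interactions with*
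$$\sup_{s,x}\sum_{Y\ni x}|Y|F(\operatorname{diam}Y)\|\Xi_s(Y)\|\le M.$$
*Then $\Xi$ generates a unique strongly continuous cocycle $\beta$ of parity-preserving automorphisms. For $A\in\mathcal A_X$, put $\Sigma=2r|X|\|A\|e^{4rM|t-s|}$.*

*(a) We have $\sum_wF(\operatorname{dist}(x_w,X))\operatorname{osc}_w(\beta_{s,t}A)\le\Sigma$. Hence $\|(1-\mathbb E_{X^{(R)}})\beta_{s,t}A\|\le\Sigma/F(R)$.*

*(b) Let $\Xi'$ be a path of interactions bounded in $\|\cdot\|_0$. Let $\rho_s$ be states or automorphisms with $\rho_t(B)-\rho_s(B)=i\int_s^t\rho_{s'}(\delta_{\Xi'_{s'}}B)\,ds'$ for all local $B$ and all $s,t$. Then*
$$\|\rho_t(A)-\rho_s(\beta_{s,t}A)\|\le2\Sigma|t-s|\sup_{s'}\|\Xi'_{s'}-\Xi_{s'}\|_0.$$

*(c) The cocycle $\beta^Z$ of the terms inside a finite set $Z\supseteq X$ satisfies*
$$\|\beta_{s,t}A-\beta_{s,t}^ZA\|\le2M\Sigma|t-s|/F(\operatorname{dist}(X,Z^c)).$$

*For constant $\Xi$, the generator of the dynamics is $i\overline\delta_\Xi$.*

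*Proof.* Let $\Xi^Z$ be the restriction to $Z$, and put $A_s=\beta_{s,t}^ZA$, so that $\partial_sA_s=-i\delta_{\Xi_s^Z}A_s$. By (2.1),
$$\partial_w[\Xi(Y),B]=[\Xi(Y),\partial_wB]+[\partial_w\Xi(Y),B\}.$$
The first term generates an isometric evolution. So Duhamel's formula and (2.3) give, for $s\le t$,
$$\operatorname{osc}_w(A_s)\le\operatorname{osc}_w(A)+2\int_s^t\sum_{Y\ni w}\|\Xi_{s'}(Y)\|\sum_{v\in Y}\operatorname{osc}_v(A_{s'})\,ds'.$$
Multiply by $F(\operatorname{dist}(x_w,X))$, which is at most $F(\operatorname{dist}(x_v,X))F(\operatorname{diam}Y)$, and sum over $w$. Gronwall's inequality gives (a) for $\beta^Z$. The case $s>t$ is the same.

For $\rho$ as in (b), and almost every $s'$,
$$\frac d{ds'}\rho_{s'}(A_{s'})=i\rho_{s'}\big((\delta_{\Xi'_{s'}}-\delta_{\Xi^Z_{s'}})A_{s'}\big).$$
If $w\in Y\not\subseteq Z$, then $\operatorname{dist}(X,Z^c)\le\operatorname{dist}(x_w,X)+\operatorname{diam}Y$. By (2.3) and (a), the derivative thus has norm at most
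$$2\Sigma\Big(\|\Xi'_{s'}-\Xi_{s'}\|_0+\frac M{F(\operatorname{dist}(X,Z^c))}\Big).$$

First apply this to the restriction of $\Xi$ to a finite $Z'\supseteq Z$, with $\rho_{s'}=\beta^{Z'}_{s,s'}$ and $\Xi'=\Xi^{Z'}$ in the roles above. The first summand is then absent, so $\beta^Z_{s,t}A$ is Cauchy in $Z$, with the rate in (c). The limit is a cocycle that solves the integral equation, and it satisfies (a) by Fatou's lemma. Letting $Z\nearrow\Gamma$ in the general estimate proves (b), and (b) implies uniqueness.

Finally, let $\Xi$ be constant. If $\operatorname{osc}(B)\in\ell^1$, then $\operatorname{osc}(B-\mathbb E_ZB)\to0$ in $\ell^1$ by dominated convergence. By (2.3), $B\in\operatorname{Dom}(\overline\delta_\Xi)$. By (a), this domain therefore contains the span of all time-evolved local observables. That span is dense and invariant, so it is a core for the generator. ∎

## References

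1. S. Teufel, *Bulk gap stability and spectral flow for fermions with weak long-range interactions*, arXiv preprint, October 2026.
2. M. B. Hastings, *The stability of free Fermi Hamiltonians*, J. Math. Phys. 60 (2019).
3. W. De Roeck, M. Salmhofer, *Persistence of exponential decay and spectral gaps for interacting fermions*, Commun. Math. Phys. 365 (2019).
4. T. Koma, *Stability of the spectral gap for lattice fermions*, arXiv preprint, 2020.
5. Z. Ding, C.-F. Chen, L. Lin, *Single-ancilla ground state preparation via Lindbladians*, Phys. Rev. Research 6 (2024).
6. Y. Zhan, Z. Ding, J. Huhn, J. Gray, J. Preskill, G. K.-L. Chan, L. Lin, *Rapid quantum ground state preparation via dissipative dynamics*, arXiv:2503.15827.
7. A. W. Majewski, B. Zegarliński, *Quantum stochastic dynamics I: Spin systems on a lattice*, Math. Phys. Electron. J. 1 (1995).
8. E. A. Carlen, J. Maas, *Gradient flow and entropy inequalities for quantum Markov semigroups with detailed balance*, J. Funct. Anal. 273 (2017).
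9. Š. Šmíd, R. Meister, M. Berta, R. Bondesan, *Rapid mixing of quantum Gibbs samplers for weakly-interacting quantum systems*, arXiv:2510.04954.
10. C. Rouzé, D. Stilck França, *Rapid mixing of Gibbs samplers via quantum Dobrushin–Shlosman conditions*, arXiv:2610.03578.
11. M. B. Hastings, X.-G. Wen, Phys. Rev. B 72 (2005), 045141.
12. S. Bachmann, S. Michalakis, B. Nachtergaele, R. Sims, *Automorphic equivalence within gapped phases of quantum lattice systems*, arXiv:1102.0842.
13. B. Nachtergaele, R. Sims, A. Young, *Stability of the bulk gap for frustration-free topologically ordered quantum lattice systems*, Lett. Math. Phys. 114 (2024).
14. J. Haah, M. B. Hastings, R. Kothari, G. H. Low, *Quantum algorithm for simulating real time evolution of lattice Hamiltonians*, arXiv:1801.03922.
15. M. Foss-Feig, Z.-X. Gong, C. W. Clark, A. V. Gorshkov, *Nearly linear light cones in long-range interacting quantum systems*, Phys. Rev. Lett. 114 (2015).
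16. D. Abanin, W. De Roeck, W. W. Ho, F. Huveneers, *A rigorous theory of many-body prethermalization for periodically driven and closed quantum systems*, Commun. Math. Phys. 354 (2017).
17. O. Bratteli, D. W. Robinson, *Operator Algebras and Quantum Statistical Mechanics 2*, Springer, 1997.
18. H. Araki, *On quasifree states of CAR and Bogoliubov automorphisms*, Publ. RIMS 6 (1970/71).
19. L. Rodino, *Linear Partial Differential Operators in Gevrey Spaces*, World Scientific, 1993.
20. T. Kato, *Perturbation Theory for Linear Operators*, Springer, 1976.
21. E. H. Lieb, D. W. Robinson, *The finite group velocity of quantum spin systems*, Commun. Math. Phys. 28 (1972).
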